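\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bL}{\mathbb L}
\newcommand{\bN}{\mathbb N}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Gm}{{\mathbb G_m}}
\newcommand{\gM}{\mathfrak M}
\newcommand{\Mot}{\widetilde{\mathcal M}}
\newcommand{\hQ}{{\widehat Q}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\udim}{\operatorname{\underline{dim}}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
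\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Motivic DT invariants and Kac polynomials]
{Motivic Donaldson--Thomas invariants and Kac polynomials:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a finite quiver. A theorem of Mozgovoy identifies the motivic
Donaldson--Thomas invariants of its loop double quiver, equipped with the
cubic potential, with the Kac polynomials of $Q$. We prove this theorem by
cutting and pasting spaces of matrices and applying Burnside's lemma.
The proof uses no power structures, no motives of automorphism groups and no
motives of spaces of indecomposable representations.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to give an elementary proof of the main theorem of Mozgovoy
\cite[Theorems 1.1 and 5.1]{Moz}, from which he derives the motivic DT and PT
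invariants of $\operatorname{Hilb}^G(\bC^3)$ for finite subgroups
$G\subset\operatorname{SL}_2(\bC)$.

Let $Q$ be a finite quiver, possibly with loops and oriented cycles. Its loop
double $\hQ$ has, besides the arrows of $Q$, an arrow $a^*:j\to i$ for each
arrow $a:i\to j$ of $Q$ and a loop $l_i$ at each vertex $i$. Let $J$ be the
Jacobian algebra of the potential
\[
W=\sum_{a:i\to j}(aa^*l_j-a^*al_i).
\]
Let $a_\alpha\in\bZ[q]$ be the Kac polynomial \cite{Kac}. Its value at a prime
power $q$ is the number of isomorphism classes of absolutely indecomposable
representations of $Q$ over $\bF_q$ with dimension vector $\alpha$. In
particular $a_0=0$.

\begin{theorem}[Mozgovoy]\label{main}
For every finite quiver $Q$,
\[
\sum_{\alpha\in\bN^{Q_0}}[\gM(J,\alpha)]_\vir\,y^\alpha
=\Exp\left(\frac{\sum_\alpha a_\alpha(\bL)y^\alpha}{1-\bL^{-1}}\right).
\]
\end{theorem}

The proof runs as follows. The virtual motive on the left equals
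$[C_\alpha]/[G_\alpha]$, where $C_\alpha$ is the variety of representations of
$Q$ equipped with an endomorphism and $G_\alpha$ is the group of base changes.
An induction on the size of matrices shows that a single polynomial gives both
the motive of $C_\alpha$ and its number of points over every finite field.
We do not have to compute this polynomial along the way, because the points
can be counted separately. Invertible endomorphisms are counted by Burnside's
lemma, and letting the eigenvalues range over $\bA^1$ instead of $\Gm$
produces the factor $q/(q-1)$. Apart from linear algebra, we use the
Krull--Schmidt theorem, Hensel's lemma and Lang's theorem.

The proof in \cite{Moz} passes from $J$ to the preprojective algebra and then,
by a lemma of Crawley-Boevey and Holland \cite{CBH}, to $Q$. It combines a
formula for the motives of automorphism groups, the $q$-binomial theorem, and
the geometric description of the power structure \cite{GLM}, extended to
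coefficients that are not classes of varieties. It also uses that the
indecomposable representations of dimension $\alpha$ have a well-defined
motive, equal to $a_\alpha(\bL)$. This is the step that connects finite fields
with $\bC$, and it is stated in \cite{Moz} without proof. A second proof can be
assembled from the power structure for stacks \cite{BM}, Wyss's evaluation of
the motive of the nilpotent part of $C_\alpha$ \cite{Wyss}, and Hua's formula
for Kac polynomials \cite{Hua}. We need none of the results listed in this
paragraph.

Several of our steps are known, and we include their short proofs. The
reduction to $C_\alpha$ is an instance of dimensional reduction
\cite{BBS,Mor,Nag}, and this variety also appears in the work of Hausel
\cite{Hau} and Wyss \cite{Wyss}. Its point count (Proposition~\ref{count}) can
be found in \cite{BSV,MozLin}. The use of Burnside's lemma together with the
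Krull--Schmidt theorem goes back to Kac and Stanley \cite{Kac} and to Hua
\cite{Hua}. The comparison of $\bA^1$ with $\Gm$ is the device of Bryan and
Morrison \cite{BM} for commuting matrices, which we need only over finite
fields. The base case of Proposition~\ref{types} is the usual induction for
configuration spaces, as in Vakil and Wood \cite{VW}. What appears to be new is
Lemma~\ref{cyclic} and its use in passing from point counts to motives. The
lemma combines two classical constructions, cyclic subspaces and the Smith
normal form.

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:types} we study
tuples of matrices with prescribed Jordan type. In Section~\ref{sec:loop} we
count the points of $C_\alpha$ and deduce Theorem~\ref{main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Motives and point counts}

Let $k$ be $\bC$ or a finite field. If $k=\bC$ and $X$ is a constructible
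subset of a variety, $[X]$ denotes its class in the Grothendieck ring
$K_0(\mathrm{Var}_\bC)$. If $k$ is finite and $X$ is a finite set, $[X]$
denotes its cardinality. We put $L=[k]$, so that $L=\bL$ over $\bC$ and $L=q$
over $\bF_q$.

A map of constructible sets over $\bC$ is called constructible if it is regular
on each piece of a finite partition into locally closed subsets. Over a finite
field we call every map constructible. Besides additivity and
multiplicativity, we use two standard rules.
\begin{enumerate}
\item[(R1)] If there is a constructible bijection $X\to Y$, then $[X]=[Y]$.
\item[(R2)] Let $Z\subset X\times k^N$ be defined by linear equations, possibly
inhomogeneous, whose coefficients are regular functions on $X$. If all fibres
of $Z\to X$ are nonempty of dimension $h$, then $[Z]=L^h[X]$.
\end{enumerate}
Over $\bC$, the first rule follows by Noetherian induction, since an injective
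morphism in characteristic zero is generically an isomorphism onto its image.
The second follows from the first by Gaussian elimination. Choosing one column
at a time, we get $[\GL_n(k)]=\prod_{j=0}^{n-1}(L^n-L^j)$.

As in \cite{Moz}, Theorem~\ref{main} is an identity over the ring $\Mot$
obtained from the Grothendieck ring of Chow motives by adjoining $\bL^{-1/2}$
and completing with respect to dimension. All we use about $\Mot$ is that it
receives a homomorphism from $K_0(\mathrm{Var}_\bC)$ and a continuous
homomorphism from $\bZ(\!(q^{-1})\!)$ with $q\mapsto\bL$, and that
$\sigma_n(\bL^j)=\bL^{nj}$ for its $\lambda$-ring structure.

\subsection{Plethystic exponentials}

For a series $F(q,y)=\sum_{\alpha\ne0}F_\alpha(q)y^\alpha$ in the variables
$y=(y_i)_{i\in Q_0}$, put
\[
\Exp(F)=\exp\Big(\sum_{n\ge1}\frac1nF(q^n,y^n)\Big),\qquad y^n=(y_i^n)_i.
\]
The coefficients may be taken in $\bQ(\!(q^{-1})\!)\supset\bQ(q)$, or in the
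ring of all $\bQ$-valued functions on the set of prime powers. The coefficient
of $y^\alpha$ in $\Exp(F)$ is $F_\alpha$ plus an expression in coefficients of
smaller total degree in $y$. Hence $\Exp$ is a bijection onto the series with
constant term $1$. For coefficients in $\bZ(\!(q^{-1})\!)$ we have
\begin{equation}\label{product}
\Exp\Big(\sum_{j,\alpha}n_{j,\alpha}q^jy^\alpha\Big)
=\prod_{j,\alpha}(1-q^jy^\alpha)^{-n_{j,\alpha}}.
\end{equation}
The motivic exponential $\Exp=\sum_n\sigma_n$ satisfies the same formula with
$\bL$ in place of $q$. Thus the substitution $q\mapsto\bL$ commutes with
$\Exp$.

\begin{lemma}\label{orbits}
Fix a prime power $q$ and a polynomial $s$. Let $\phi$ be a permutation of a
set, with finite orbits, such that $\phi^n$ has exactly $s(q^n)$ fixed points
for every $n\ge1$. Then, with $O$ running over the orbits of $\phi$,
\[
\prod_O\Exp(F)(q^{|O|},y^{|O|})=\Exp(sF)(q,y).
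\]
\end{lemma}

\begin{proof}
The logarithm of the left side is
\[
\sum_O\sum_{r\ge1}\frac1rF(q^{r|O|},y^{r|O|})
=\sum_{n\ge1}\frac1n\Big(\sum_{|O|\text{ divides }n}|O|\Big)F(q^n,y^n),
\]
and the sum in brackets is the number of fixed points of $\phi^n$.
\end{proof}

\subsection{Quiver representations and virtual motives}

For $\alpha\in\bN^{Q_0}$, the group $G_\alpha=\prod_i\GL_{\alpha_i}(k)$ acts on
\[
R(Q,\alpha)=\bigoplus_{a:i\to j}\Hom(k^{\alpha_i},k^{\alpha_j}),
\]
and its orbits are the isomorphism classes of representations of dimension
$\alpha$. With $r_\alpha=\dim R(Q,\alpha)$, the Euler forms of $Q$ and $\hQ$
satisfy
\[
\chi_Q(\alpha,\alpha)=\sum_i\alpha_i^2-r_\alpha,\qquad
\chi_\hQ(\alpha,\alpha)=-2r_\alpha.
\]
Over $\bC$, let $w_\alpha:R(\hQ,\alpha)\to\bC$ be the trace of $W$. The virtual
motive of the stack of $J$-modules is defined in \cite[Section 2.4]{Moz} as
\begin{equation}\label{vir}
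[\gM(J,\alpha)]_\vir=(-\bL^{1/2})^{\chi_\hQ(\alpha,\alpha)}\,
\frac{[w_\alpha^{-1}(0)]-[w_\alpha^{-1}(1)]}{[G_\alpha]}.
\end{equation}
Let $\Mat_n$ be the space of $n\times n$ matrices over $k$. The
representations equipped with an endomorphism form the set
\[
C_\alpha=\Big\{(M,l)\in R(Q,\alpha)\times\prod_i\Mat_{\alpha_i}\ \Big|\
l_jM_a=M_al_i\text{ for all }a:i\to j\Big\}.
\]

\section{Jordan types and their motives}\label{sec:types}

For $f\in\Mat_n$ and $x\in\bar k$, let $\lambda_x(f)$ be the partition formed
by the sizes of the Jordan blocks of $f$ with eigenvalue $x$. Let
$\Pol_m\cong k^m$ be the set of monic polynomials of degree $m$ in $k[t]$, and
let $\ord_x$ denote the order of vanishing at $x$.

\subsection{Trading a matrix for polynomials}

Let $e$ be the first standard basis vector of $k^n$. For $1\le m\le n$, let
$V_{n,m}$ be the set of linearly independent $m$-tuples in $k^n$ that begin
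with $e$. By (R2),
\begin{equation}\label{frames}
[V_{n,m}]=\prod_{j=1}^{m-1}(L^n-L^j).
\end{equation}

\begin{lemma}\label{cyclic}
For $n\ge1$ there is a constructible bijection
\[
\Mat_n\to\coprod_{m=1}^nV_{n,m}\times\Mat_{n-m}\times\Pol_m^{\,n-m+1},
\qquad f\mapsto(v,f',c_0,\dots,c_{n-m}),
\]
such that, for every $x\in\bar k$, the partition $\lambda_x(f)$ is determined
by $\lambda_x(f')$ and the numbers $\ord_xc_j$, by a rule that depends neither
on $x$ nor on $k$.
\end{lemma}

\begin{proof}
Let $m=\dim k[f]e$ and $v=(e,fe,\dots,f^{m-1}e)$. Complete $v$ to a basis of
$k^n$ by the lexicographically first suitable set of standard basis vectors.
In this basis $f$ has the form
\[
\begin{pmatrix}K&B\\0&f'\end{pmatrix},
\]
where $K$ is the companion matrix of some $c_0\in\Pol_m$. Every quadruple
$(v,c_0,f',B)$ arises from exactly one $f$.

Regard $k^n$ as a $k[t]$-module through $f$. The span of $v$ is
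$k[t]e\cong k[t]/(c_0)$, so the columns of $B$ form a row vector
$b\in(k[t]/(c_0))^{n-m}$. The module $k^n$ is generated by $e$ and the $n-m$
added basis vectors, with defining relations given by the columns of
\[
\begin{pmatrix}c_0&-b\\0&t-f'\end{pmatrix}.
\]
Here any lift of $b$ to $k[t]$ may be used. Choose
$T_1,T_2\in\GL_{n-m}(k[t])$ that bring $t-f'$ to its Smith normal form
\[
T_1(t-f')T_2=\diag(d_1,\dots,d_{n-m}),\qquad
d_1\mid\dots\mid d_{n-m}\text{ monic}.
\]
The Euclidean algorithm does this with a bounded number of field operations
and tests for zero, so we may take $T_2$ to be a constructible function
of $f'$.

Each residue class modulo $c_0$ contains exactly one element of $\Pol_m$. Let
$c_1,\dots,c_{n-m}\in\Pol_m$ represent the entries of $-bT_2$. As $T_2$ is
invertible, the map $B\mapsto(c_1,\dots,c_{n-m})$ is bijective for fixed $c_0$
and $f'$. This defines the required bijection.

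Multiply the matrix of relations by $\diag(1,T_1)$ on the left and by
$\diag(1,T_2)$ on the right, and add multiples of the first column to the
others. It becomes
\[
D=\begin{pmatrix}
c_0&c_1&\cdots&c_{n-m}\\
&d_1&&\\
&&\ddots&\\
&&&d_{n-m}
\end{pmatrix}.
\]
By the theory of elementary divisors, $\lambda_x(f)$ is determined by the least
order at $x$ of an $i\times i$ minor of $D$, taken for all $i$. Every row of
$D$ after the first has just one nonzero entry. So each minor is zero or, up to
sign, a product of entries, in a pattern that depends only on the size of $D$.
The orders of the minors are therefore determined by the numbers $\ord_xc_j$
and $\ord_xd_j$. The latter are the parts of $\lambda_x(f')$, padded with zeros
and arranged in increasing order.
\end{proof}

\subsection{Systems of matrices and polynomials}

The lemma suggests treating matrices and polynomials together. A \emph{system}
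is a tuple $z=(f_1,\dots,f_r;p_1,\dots,p_s)$ of square matrices and monic
polynomials over $k$, of arbitrary sizes and degrees. Its \emph{label} at
$x\in\bar k$ is
\[
\big(\lambda_x(f_1),\dots,\lambda_x(f_r);\ \ord_xp_1,\dots,\ord_xp_s\big).
\]
The finitely many points with nonzero label are the \emph{roots} of $z$. The
\emph{type} of $z$ is the multiset of the labels of its roots.

Thus a type is a combinatorial object that does not involve $k$: it consists of
$r$, $s$ and a finite multiset of nonzero labels. It determines the sizes of
the matrices and the degrees of the polynomials, and there are finitely many
types with given sizes and degrees. Let $X_\tau$ be the set of systems of type
$\tau$ over $k$. Over $\bC$ it is constructible, being the image of a variety
that parametrizes distinct roots and Jordan bases.

\begin{proposition}\label{types}
For every type $\tau$ there is a polynomial $P_\tau\in\bZ[q]$, independent of
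$k$, such that $[X_\tau]=P_\tau(L)$.
\end{proposition}

\begin{proof}
Suppose first that there are no matrices. We use induction on the number $N$ of
roots, for all $s$ at once. Let $\nu_1,\dots,\nu_u\in\bN^s$ be the distinct
labels in $\tau$ and let $N_1,\dots,N_u$ be their multiplicities, so that
$\sum N_h=N$. Consider the systems
\[
(g_1,\dots,g_u)\in\Pol_{N_1}\times\dots\times\Pol_{N_u}\cong k^N.
\]
They have at most $N$ roots. Those with exactly $N$ roots are mapped
bijectively onto $X_\tau$ by $p_j=\prod_hg_h^{\nu_{h,j}}$. Indeed, $g_h$ is
recovered as the product of $t-x$ over the roots $x$ with label $\nu_h$, and
this product is Galois invariant, hence lies in $k[t]$. By (R1),
\[
[X_\tau]=L^N-\sum_\sigma[X_\sigma],
\]
where $\sigma$ runs over the types of $u$-tuples of polynomials of degrees
$N_1,\dots,N_u$ with fewer than $N$ roots. The sum is empty for $N=0$, and the
claim follows.

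In general we use induction on the sum of the sizes of the matrices, with any
number of polynomials allowed. Matrices of size zero can be omitted, so assume
that $f_1$ has size $n\ge1$. Lemma~\ref{cyclic}, applied to $f_1$, replaces $z$
by an element of $V_{n,m}$ and the system
\[
z'=(f',f_2,\dots,f_r;\ p_1,\dots,p_s,c_0,\dots,c_{n-m}).
\]
For given $m$, the label of $z$ at each point is a fixed function of the label
of $z'$. This function takes zero to zero, as both labels vanish at almost all
points. Hence the type of $z'$ determines that of $z$, and (R1) gives
\[
[X_\tau]=\sum_{(m,\sigma)}[V_{n,m}]\,[X_\sigma],
\]
where the sum is over a finite set of pairs that does not depend on $k$. The
matrices in each $\sigma$ have smaller total size, so \eqref{frames} and the
induction hypothesis finish the proof.
\end{proof}

\begin{corollary}\label{polynomial}
For every $\alpha$ there is a polynomial $\gamma_\alpha\in\bZ[q]$, independent
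of $k$, such that $[C_\alpha]=\gamma_\alpha(L)$.
\end{corollary}

\begin{proof}
Fix the system of matrices $l=(l_i)_{i\in Q_0}$. The equations $l_jM_a=M_al_i$
are linear in $M$. The intertwiners between Jordan blocks of sizes $\mu$ and
$\nu$ form a space of dimension $\min(\mu,\nu)$ if the eigenvalues agree, and
of dimension zero otherwise. So the dimension $h(\tau)$ of the space of
solutions depends only on the type $\tau$ of $l$. By (R2) we may take
$\gamma_\alpha=\sum_\tau q^{h(\tau)}P_\tau$.
\end{proof}

\section{DT invariants of the loop double quiver}\label{sec:loop}

\subsection{Counting over finite fields}

\begin{proposition}\label{count}
For every prime power $q$,
\[
\sum_\alpha\frac{|C_\alpha(\bF_q)|}{|G_\alpha(\bF_q)|}\,y^\alpha
=\Exp\left(\frac{\sum_\alpha a_\alpha(q)y^\alpha}{1-q^{-1}}\right).
\]
\end{proposition}

\begin{proof}
Let $U$ be $\{0\}$, $\Gm$ or $\bA^1$. Define $Z_U(q,y)$ as the series on the
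left, counting only the pairs $(M,l)$ for which all eigenvalues of $l$ lie in
$U(\bar\bF_q)$. By the orbit--stabilizer formula,
\[
Z_U(q,y)=\sum_{(M,l)}\frac{y^{\udim M}}{|\Aut(M,l)|},
\]
where the sum is over the isomorphism classes of such pairs. Write
$Z_{\{0\}}=\Exp(F)$, the coefficients of $F$ being functions on prime powers.

A pair $(M,l)$ is a representation of $Q$ in finite $\bF_q[t]$-modules. It is
the direct sum of its $p$-primary parts, where $p$ runs over the monic
irreducible polynomials, and its automorphism group is the product of their
automorphism groups. If $\deg p=d$, then by Hensel's lemma the $p$-adic
completion of $\bF_q[t]$ is isomorphic to $\bF_{q^d}[[u]]$. So $p$-primary
pairs are the same as pairs over $\bF_{q^d}$ with a nilpotent endomorphism, and
they contribute the factor $Z_{\{0\}}(q^d,y^d)$. The polynomials $p$ allowed in
$Z_U$ correspond to the Frobenius orbits on $U(\bar\bF_q)$. Hence
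Lemma~\ref{orbits} gives
\begin{equation}\label{euler}
Z_{\bA^1}=\Exp(qF),\qquad Z_\Gm=\Exp((q-1)F).
\end{equation}

The pairs counted by $Z_\Gm$ are those in which $l$ is an element of
$G_\alpha(\bF_q)$ fixing $M$. By Burnside's lemma, the coefficient of
$y^\alpha$ in $Z_\Gm$ is the number of isomorphism classes of representations
of $Q$ over $\bF_q$ of dimension $\alpha$.

We use Lang's theorem \cite{Lang} in the following form. If a connected
algebraic group over $\bF_q$ acts on a variety with connected geometric
stabilizers, then each Frobenius-stable geometric orbit contains exactly one
orbit of rational points. This applies to $R(Q,\alpha)$, because $\Aut M$ is
open in the vector space $\End M$. So isomorphism classes over $\bF_q$ are the
same as Frobenius-fixed isomorphism classes over $\bar\bF_q$, and likewise for
every $\bF_{q^n}$.

Let $S_\alpha$ be the set of isomorphism classes of indecomposable
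representations of dimension $\alpha$ over $\bar\bF_q$. Frobenius acts on
$S_\alpha$ with finite orbits, and by the previous paragraph its $n$th power
has $a_\alpha(q^n)$ fixed points. By the Krull--Schmidt theorem, an isomorphism
class over $\bar\bF_q$ is fixed exactly when the multiplicities of its
indecomposable summands are constant on Frobenius orbits $O$. Therefore
\[
Z_\Gm=\prod_{\alpha\ne0}\prod_{O\subset S_\alpha}\frac1{1-y^{|O|\alpha}}
=\Exp\Big(\sum_\alpha a_\alpha(q)y^\alpha\Big),
\]
by Lemma~\ref{orbits} applied to each of the series $y^\alpha$. This holds for
all $q$, and $\Exp$ is injective, so \eqref{euler} yields
$(q-1)F=\sum_\alpha a_\alpha y^\alpha$. Substituting $F$ into
$Z_{\bA^1}=\Exp(qF)$ gives the result.
\end{proof}

\subsection{The motivic formula}

We now prove Theorem~\ref{main} in the form given in \cite[Theorem 5.1]{Moz},
which includes the preprojective algebra $\Pi_Q$. Its representation variety
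$R(\Pi_Q,\alpha)$ consists of the tuples $(M_a,M_{a^*})_{a\in Q_1}$ for which
\[
\mu_i=\sum_{a:j\to i}M_aM_{a^*}-\sum_{a:i\to j}M_{a^*}M_a
\]
vanishes at every vertex $i$.

\begin{theorem}\label{full}
For every finite quiver $Q$,
\[
\sum_\alpha[\gM(J,\alpha)]_\vir\,y^\alpha
=\sum_\alpha\bL^{\chi_Q(\alpha,\alpha)}
\frac{[R(\Pi_Q,\alpha)]}{[G_\alpha]}\,y^\alpha
=\Exp\left(\frac{\sum_\alpha a_\alpha(\bL)y^\alpha}{1-\bL^{-1}}\right).
\]
In other words, the motivic DT invariants of $(\hQ,W)$ are
$\Omega_\alpha=a_\alpha(\bL)$.
\end{theorem}

\begin{proof}
The trace of the potential can be written in two ways:
\[
w_\alpha=\sum_{a:i\to j}\tr\big(M_{a^*}(l_jM_a-M_al_i)\big)
=\sum_i\tr(l_i\mu_i).
\]
For fixed $(M_a)$ and $(l_i)$, it is a linear form on the
$r_\alpha$-dimensional space of tuples $(M_{a^*})$. This form is zero exactly
over $C_\alpha$. Elsewhere its level sets at $0$ and $1$ are affine
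hyperplanes, whose contributions cancel by (R2). The same reasoning applies to
$w_\alpha$ as a linear form in $(l_i)$. Thus
\[
[w_\alpha^{-1}(0)]-[w_\alpha^{-1}(1)]
=\bL^{r_\alpha}[C_\alpha]
=\bL^{\sum_i\alpha_i^2}[R(\Pi_Q,\alpha)].
\]
The prefactor in \eqref{vir} is $\bL^{-r_\alpha}$, so
\begin{equation}\label{reduction}
[\gM(J,\alpha)]_\vir=\frac{[C_\alpha]}{[G_\alpha]}
=\bL^{\chi_Q(\alpha,\alpha)}\frac{[R(\Pi_Q,\alpha)]}{[G_\alpha]}.
\end{equation}

Put $g_\alpha(q)=\prod_i\prod_{j=0}^{\alpha_i-1}(q^{\alpha_i}-q^j)$, so that
$[G_\alpha]=g_\alpha(L)$. By Corollary~\ref{polynomial} over finite fields and
Proposition~\ref{count}, the identity
\[
\sum_\alpha\frac{\gamma_\alpha(q)}{g_\alpha(q)}\,y^\alpha
=\Exp\left(\frac{\sum_\alpha a_\alpha(q)y^\alpha}{1-q^{-1}}\right)
\]
holds at every prime power. The coefficients on both sides are rational
functions of $q$, so it holds identically. Their expansions in $q^{-1}$ lie in
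$\bZ(\!(q^{-1})\!)$, because $g_\alpha$ is monic. Now substitute $q=\bL$. By
\eqref{product} the right side becomes the required motivic exponential. By
Corollary~\ref{polynomial} over $\bC$ the left side becomes
$\sum_\alpha[C_\alpha][G_\alpha]^{-1}y^\alpha$. Together with
\eqref{reduction} this proves the theorem.
\end{proof}

\begin{remark}
No division takes place in Section~\ref{sec:types}. So the equality
$[C_\alpha]=\gamma_\alpha(\bL)$, with $\gamma_\alpha$ determined by the last
display, holds already in $K_0(\mathrm{Var}_\bC)$, before any localization,
completion or passage to Chow motives.
\end{remark}

\begin{remark}
For an affine quiver with $\ell+1$ vertices, $a_\alpha$ equals $1$ on positive
real roots, $q+\ell$ on positive imaginary roots, and $0$ otherwise.
Theorem~\ref{full} then gives the universal series from which the motivic DT
and PT invariants of $\operatorname{Hilb}^G(\bC^3)$ are obtained by
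wall-crossing in \cite[Section 6]{Moz}. That deduction is unchanged.
\end{remark}

\end{document}
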